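\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of Hechler's theorem for the null ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burke and Kada proved that if every countable subset of a partial order $Q$
has a strict upper bound, then in some ccc extension the null ideal has a
basis of $G_\delta$ sets order-isomorphic to $Q$. We give a short,
self-contained proof. Our conditions have no stems and no constraints linking
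their coordinates, and a single operation on conditions handles all the
amalgamations.
\end{abstract}

\section{Introduction}

Let $Q$ be a partial order in which every countable subset has a strict upper
bound. Hechler \cite{He} proved that in some ccc extension $Q$ is isomorphic
to a cofinal subset of $(\omega^\omega,\le^*)$; Burke \cite{Bu} gave a proof
using the standard forcing relation. Analogues were proved for the meager
ideal by Bartoszy\'nski and Kada \cite{BaK}, for the null ideal by Burke and
Kada \cite{BuK}, and for tall analytic P-ideals by Farkas \cite{Fa}. See
Soukup \cite{So} for applications. We reprove the null case.

\begin{theorem}[Burke--Kada]
Let $\Omega$ be $2^\omega$ or $\mathbb R$, with its usual measure $\mu$. Let
$Q$ be a partial order in which every countable subset has a strict upper
bound. There is a ccc forcing $\PP$ such that in every extension by $\PP$
there are $G_\delta$ null sets $H_a\subseteq\Omega$, for $a\in Q$, such that
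\begin{enumerate}
\item[\rm(i)] every null subset of $\Omega$ is contained in some $H_a$;
\item[\rm(ii)] $H_a\subseteq H_b$ if and only if $a\le b$.
\end{enumerate}
\end{theorem}

\paragraph{The known proof.}
The only earlier proof we know is that of \cite{BuK}, also reported in
\cite{Ka}. It iterates a modified localization forcing. Its conditions carry
finite slaloms of synchronized lengths, width counters and finite sets of
names, governed by nine clauses. The complete embedding lemma, the chain
condition and the non-inclusion in (ii) each need a separate construction of
slaloms, with case-by-case counting \cite[Lemmas 4.6, 4.10, 5.10]{BuK}. A
further lemma is needed to repair ``preconditions''.

\paragraph{What is new.}
The forcing and its analysis are new; the statement is not. We code $H_b$ by a
generic family $g_b$ of basic open sets whose measures have finite sum. A
condition gives, for finitely many $b$, a possibly infinite part $X_b$ of
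$g_b$ and a bound on the weight of the rest. For $a<b$ of equal rank it
requires \emph{no relation} between $X_a$ and $X_b$. We ask only that whatever
is added later at $a$ is also added at $b$. This gives
$g_a\subseteq X_a\cup g_b$, which suffices because $g_b$ almost contains $X_a$
by genericity.

There are thus no stems to fill in and no lengths to synchronize. The three
constructions just mentioned become instances of one formula, \eqref{plus}
below. No repair lemma is needed, and non-inclusion follows directly from the
complete embedding lemma.

From \cite{He,Bu,BaK,BuK} we keep the general scheme: divide $Q$ into ranks,
let each coordinate use names depending on its predecessors of smaller rank,
and handle comparable elements of equal rank in the extension relation. On a
single coordinate our forcing is a variant of the amoeba forcing of Martin and
Solovay \cite{MS}. We assume only the $\Delta$-system lemma and basic forcing,
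as in \cite{Ku}.

\section{Preliminaries}

\paragraph{Codes.}
Let $T$ be the countable set of cylinders $[s]$, $s\in2^{<\omega}$, if
$\Omega=2^\omega$, and of nonempty open intervals with rational endpoints if
$\Omega=\mathbb R$. We identify members of $T$ with their finite codes. For
$X\subseteq T$ put
\[
w(X)=\sum_{U\in X}\mu(U),\qquad
H(X)=\{y\in\Omega: y\in U\text{ for infinitely many }U\in X\},
\]
and let $\I=\{X\subseteq T:w(X)<\infty\}$. If $X\in\I$, then $X$ has cofinite
subsets of arbitrarily small weight $w$, so the $G_\delta$ set $H(X)$ is null.
If $X\subseteq^*Y$, that is, $X\setminus Y$ is finite, then
$H(X)\subseteq H(Y)$.

A point lying in members of $X$ of arbitrarily small measure belongs to
$H(X)$. Hence every null set is contained in $H(X)$ for some $X\in\I$: take
covers $X_n\subseteq T$ of it with $w(X_n)<2^{-n}$, and let $X=\bigcup_nX_n$.

\paragraph{Ranks.}
Enumerate $Q=\{c_\xi:\xi<\kappa\}$ and let $\rho(a)=\min\{\xi:a\le c_\xi\}$.
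Then $a\le b$ implies $\rho(a)\le\rho(b)$. Define
\[
Q_b=\{a\le b:\rho(a)<\rho(b)\},\qquad
a\sqsubseteq b\iff a\le b\text{ and }\rho(a)=\rho(b),
\]
and write $a\sqsubset b$ if $a\sqsubseteq b$ and $a\ne b$. A \emph{down-set}
is a downward closed subset of $Q$. Each $Q_b$ is a down-set, and $a\le b$
implies $Q_a\subseteq Q_b$.

\emph{Every countable $C\subseteq Q$ is contained in some $Q_b$.} Indeed, let
$b$ be a strict upper bound of $\{c_{\rho(a)}:a\in C\}$. For $a\in C$ we have
$a<b$, and $\rho(b)\ne\rho(a)$ because $b\not\le c_{\rho(a)}$.

\paragraph{Complete suborders.}
Forcing notions are preorders, and $q\le p$ means that $q$ is stronger. A
suborder $\PP'$ of $\PP$ is \emph{complete} if members of $\PP'$ that are
compatible in $\PP$ are compatible in $\PP'$, and dense subsets of $\PP'$ are
predense in $\PP$. In that case, if $G$ is $\PP$-generic then $G\cap\PP'$ is
$\PP'$-generic, and both filters give a $\PP'$-name the same value.

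\section{The forcing}

We define a forcing $\PP(B)$ for each down-set $B$, by recursion on the height
$\sup\{\rho(b)+1:b\in B\}$. Note that $Q_b$ has smaller height than $B$ when
$b\in B$. Write $\PP_b=\PP(Q_b)$ and $\PP=\PP(Q)$. A \emph{$b$-name} is a
$\PP_b$-name $X\subseteq\{\check U:U\in T\}\times\PP_b$ that every condition
forces to belong to $\I$. Finite unions of $b$-names are $b$-names. By
$X\setminus Y$ and $X\sd Y$ we mean $b$-names for the difference and the
symmetric difference.

\begin{definition}
A condition $p\in\PP(B)$ is a function on a finite subset of $B$ with values
$p(b)=(X^p_b,\eps^p_b)$, where $X^p_b$ is a $b$-name and $\eps^p_b$ is a
positive rational. We put $q\le p$ if $\dom p\subseteq\dom q$ and, for each
$b\in\dom p$, the condition $q\res Q_b$ forces in $\PP_b$ that
\begin{gather}
X^p_b\subseteq X^q_b\quad\text{and}\quad
 w(X^q_b\setminus X^p_b)\le\eps^p_b-\eps^q_b,\label{one}\\
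X^q_a\setminus X^p_a\subseteq X^q_b
 \quad\text{for all }a\in\dom p\text{ with }a\sqsubseteq b.\label{two}
\end{gather}
When this holds for a particular $b$, we say that $q$ \emph{extends $p$ at
$b$}.
\end{definition}

The order does not depend on $B$, and extension at $b$ involves only
coordinates $\le b$. So for every down-set $A$,
\begin{equation}\label{restr}
q\le q\res A,\qquad\text{and}\qquad q\le p\ \text{ implies }\ q\res A\le p\res A.
\end{equation}
Lemma~\ref{complete} below is proved simultaneously with the recursion. It
shows that $\PP_b$ is a preorder and that $\PP_a$ is a complete suborder of
$\PP_b$ for $a\le b$. Thus $a$-names are $b$-names, and an inclusion or weight
inequality about $a$-names that is forced by $q\res Q_a$ is also forced by
$q\res Q_b$. We use this without further comment.

\paragraph{Tame conditions.}
Call $p$ \emph{tame} if
\[
\sum\{\eps^p_a:a\in\dom p,\ a\sqsubset b\}\le\eps^p_b/2
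\qquad\text{for all }b\in\dom p.
\]
Every condition has a tame extension with the same domain. To get one, list
the domain as $b_0,\dots,b_k$ so that $b_j<b_i$ implies $j>i$, and replace
$\eps^p_{b_i}$ by $3^{-i}\min_b\eps^p_b$.

\paragraph{Adding sets to a condition.}
Let $F\subseteq\dom p$ and $E=(E_a)_{a\in F}$, where each $E_a$ is an
$a$-name. Define a condition $p+E$, with the same domain as $p$, by
\begin{equation}\label{plus}
(p+E)(b)=\bigl(X^p_b\cup\overline E_b,\ \eps^p_b/2\bigr),
\qquad\text{where }\ \overline E_b=\bigcup\{E_a:a\in F,\ a\sqsubseteq b\}.
\end{equation}
If $q$ agrees with $p+E$ on $\dom p$, then \eqref{two} is automatic, since
$X^q_a\setminus X^p_a\subseteq\overline E_a\subseteq\overline E_b\subseteq X^q_b$
for $a\sqsubseteq b$. So such a $q$ extends $p$ at $b$ as soon as
\begin{equation}\label{small}
q\res Q_b\Vdash w(\overline E_b)\le\eps^p_b/2.
\end{equation}

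\begin{lemma}\label{complete}
Let $A\subseteq B$ be down-sets.
\begin{enumerate}
\item[\rm(a)] $\PP(B)$ is a preorder.
\item[\rm(b)] If $p\in\PP(B)$ is tame, $r\in\PP(A)$ and $r\le p\res A$, then
$p$ and $r$ are compatible in $\PP(B)$.
\item[\rm(c)] $\PP(A)$ is a complete suborder of $\PP(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on height, the lemma holds with $Q_b$ in place of $B$ for every
$b\in B$.

(a) Reflexivity is clear. Let $r\le q\le p$ and $b\in\dom p$. By
\eqref{restr}, $r\res Q_b$ forces \eqref{one} and \eqref{two} for both steps.
The weight bounds add up to give \eqref{one} for $r$ and $p$. Clause
\eqref{two} follows from
\[
X^r_a\setminus X^p_a\subseteq(X^r_a\setminus X^q_a)\cup(X^q_a\setminus X^p_a)
\subseteq X^r_b\cup X^q_b=X^r_b.
\]

(b) Let $F=A\cap\dom p$ and $E_a=X^r_a\setminus X^p_a$ for $a\in F$. Put
\[
q=r\cup\bigl((p+E)\res(B\setminus A)\bigr).
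\]
Since $q\res A=r$, we have $q\le r$, and $q$ extends $p$ at every $b\in F$.
Let $b\in\dom p\setminus A$. For $a\in F$, the condition
$q\res Q_a=r\res Q_a$ forces $w(E_a)\le\eps^p_a$. As $b\notin F$, tameness
gives \eqref{small}, and hence \eqref{one}. For \eqref{two}, let
$a\sqsubseteq b$ be in $\dom p$. Then $X^q_a\setminus X^p_a$ equals $E_a$ if
$a\in A$, and is contained in $\overline E_a$ otherwise. In both cases it is
contained in $\overline E_b\subseteq X^q_b$. Thus $q\le p$.

(c) If $q\in\PP(B)$ extends two members of $\PP(A)$, then so does $q\res A$.
If $D$ is dense in $\PP(A)$, then by (b) every tame $p\in\PP(B)$ is compatible
with a member of $D$. Since tame conditions are dense, $D$ is predense in
$\PP(B)$.
\end{proof}

\begin{lemma}\label{ccc}
$\PP$ is ccc.
\end{lemma}

\begin{proof}
Call $p$ \emph{prepared} if it is tame and there are finite sets
$s^p_a\subseteq T$ such that
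\[
p\res Q_a\Vdash w(X^p_a\sd s^p_a)\le\eps^p_a/6
\qquad\text{for all }a\in\dom p.
\]
Let $B_\gamma=\{a\in Q:\rho(a)<\gamma\}$. We first show by induction on
$\gamma$ that prepared conditions are dense in $\PP(B_\gamma)$, and hence in
$\PP$. Let $p\in\PP(B_\gamma)$ be tame and nonempty, and let $\alpha<\gamma$
be the largest rank in $\dom p$. For each $a\in\dom p$ of rank $\alpha$, the
set
\[
D_a=\{u\in\PP_a:\text{for some finite }s\subseteq T,\
 u\Vdash w(X^p_a\sd s)\le\eps^p_a/6\}
\]
is dense in $\PP_a$, hence predense in $\PP(B_\alpha)$. So $p\res B_\alpha$
has an extension $r\in\PP(B_\alpha)$ lying below a member of each of these
finitely many sets. By \eqref{restr}, $r\res Q_a\in D_a$. By the induction
hypothesis we may take $r$ prepared. Then
$r\cup(p\res(Q\setminus B_\alpha))$ is a prepared extension of $p$, because
$\sqsubseteq$ relates only elements of equal rank.

By the $\Delta$-system lemma, any uncountable set of prepared conditions
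contains distinct $p,p'$ with $\eps^p_a=\eps^{p'}_a$ and $s^p_a=s^{p'}_a$ for
all $a\in F=\dom p\cap\dom p'$. It suffices to show that such $p,p'$ are
compatible. Let $E_a=X^p_a\sd X^{p'}_a$ for $a\in F$. For $b\in F$ the names
$X^p_b\cup\overline E_b$ and $X^{p'}_b\cup\overline E_b$ are forced to be
equal, since $E_b\subseteq\overline E_b$. Using either name at these
coordinates, put
\[
q=(p+E)\cup(p'+E).
\]
We show by induction on $\rho(b)$ that $q$ extends $p$ at $b$ if $b\in\dom p$,
and extends $p'$ at $b$ if $b\in\dom p'$. By symmetry we treat only $p$. Let
$a\in F$ and $a\sqsubseteq b$. By the induction hypothesis, $q\res Q_a$
extends both $p\res Q_a$ and $p'\res Q_a$. It therefore forces
\[
w(E_a)\le w(X^p_a\sd s^p_a)+w(X^{p'}_a\sd s^{p'}_a)\le\eps^p_a/3.
\]
Summing over these $a$ and using the tameness of $p$, we see that $q\res Q_b$
forces $w(\overline E_b)\le\frac13(\eps^p_b+\eps^p_b/2)=\eps^p_b/2$. This is
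\eqref{small}.
\end{proof}

\section{Proof of the theorem}

Let $G$ be $\PP$-generic over $V$, and let $V_b=V[G\cap\PP_b]$. For each $b$
the conditions with $b$ in their domain are dense, since a new coordinate may
be given the value $(\emptyset,1)$. Put
\[
g_b=\bigcup\{X^p_b[G]:p\in G,\ b\in\dom p\},\qquad H_b=H(g_b).
\]
If $A$ is a down-set and $b\in A$, then $g_b\in V[G\cap\PP(A)]$, because
$p\in G$ implies $p\res A\in G$.

Let $p\in G$ and $b\in\dom p$. Every finite subset of $g_b$ is contained in
$X^q_b[G]$ for some $q\le p$ in $G$. Hence \eqref{one} and \eqref{two} give
\begin{equation}\label{generic}
w(g_b\setminus X^p_b[G])\le\eps^p_b,\qquad
g_a\subseteq X^p_a[G]\cup g_b\quad\text{for }a\in\dom p,\ a\sqsubseteq b.
\end{equation}
In particular $g_b\in\I$, so $H_b$ is a $G_\delta$ null set.

For a nonempty condition $p$ let $\delta(p)=\min_b\eps^p_b/2$. If $E$ consists
of a single name, forced to have weight at most $\delta(p)$, then $p+E\le p$
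by \eqref{small}.

\paragraph{Step 1: $Y\subseteq^*g_b$ for every $Y\in\I\cap V_b$.}
Let $\dot Y$ be a $b$-name for $Y$, and let $p$ be any condition with
$b\in\dom p$. Let $E$ consist of a single $b$-name $E_b$ for a cofinite subset
of $\dot Y$ of weight at most $\delta(p)$. Then $p+E$ extends $p$ and forces
$\dot Y\subseteq^*\dot g_b$. The claim follows by density.

\paragraph{Step 2: every null set is contained in some $H_b$.}
A null set of $V[G]$ is contained in $H(Y)$ for some $Y\in\I$. By
Lemma~\ref{ccc}, a nice name for $Y$ involves only countably many conditions.
The union of their domains is contained in some $Q_b$. Then $Y\in V_b$, and
$H(Y)\subseteq H_b$ by Step~1.

\paragraph{Step 3: if $a\le b$, then $H_a\subseteq H_b$.}
If $\rho(a)<\rho(b)$, then $g_a\in\I\cap V_b$, so $g_a\subseteq^*g_b$ by
Step~1. Otherwise $a\sqsubseteq b$. Take $p\in G$ with $a,b\in\dom p$. Since
$X^p_a[G]\in V_a\subseteq V_b$, Step~1 and \eqref{generic} give
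$g_a\subseteq X^p_a[G]\cup g_b\subseteq^*g_b$.

\paragraph{Step 4: if $a\not\le b$, then $H_a\not\subseteq H_b$.}
Let $A=\{c\in Q:c\le b\}$. The model $V[G\cap\PP(A)]$ contains $g_b$, and
$H(g_b)$ is null there. So it contains a point $y\in\Omega$ lying in only
finitely many members of $g_b$. Thus $y\notin H_b$. We show that $y\in H_a$.

Work in $V$, with a $\PP(A)$-name $\dot y$ for $y$ that is forced to be a
point of $\Omega$. Let $\eta>0$, and let $p$ be any tame condition with
$a\in\dom p$. Let $p'$ be $p$ with every $\eps^p_c$ halved. Choose
$r\le p'\res A$ in $\PP(A)$ and $U\in T$ such that
\[
\mu(U)<\min\{\eta,\delta(p)\}\qquad\text{and}\qquad r\Vdash\dot y\in U.
\]
Let $E$ consist of the single $a$-name $E_a$ for $\{U\}$. Then $p+E$ is tame,
extends $p$, and forces $U\in\dot g_a$. No $c\in A$ satisfies $a\le c$, so
$(p+E)\res A=p'\res A$. By Lemma~\ref{complete}(b), $p+E$ and $r$ have a
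common extension, which forces $\dot y\in U\in\dot g_a$. By density, $y$ lies
in members of $g_a$ of arbitrarily small measure, so $y\in H_a$.

\medskip
Step 2 is (i), and Steps 3 and 4 are (ii). With Lemma~\ref{ccc}, this proves
the theorem.\qed

\begin{remark}
The proof also gives the strengthening for well-founded $Q$ noted in the
introduction of \cite{BuK}. We used only that $\rho$ is monotone and that
every countable set lies in some $Q_b$. For well-founded $Q$ we may therefore
take $\rho$ to be the usual rank function, so that $Q_b=\{a:a<b\}$ and
$\langle g_a:a<b\rangle\in V_b$. A Borel null set coded in $V_b$ is contained
in $H(Y)$ for some $Y\in\I\cap V_b$, and this inclusion persists to $V[G]$ by
$\mathbf\Pi^1_1$-absoluteness. By Step~1, $H_b$ contains every such set.
\end{remark}

\end{document}
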